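\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Dd}{\mbox{$\not\!\partial$}}
\newcommand{\nd}{\mathrm{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}[teor]{Definition}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\numberwithin{equation}{section}

\title[The cohomology of rank stable instantons]{Dirac operators and the cohomology of rank stable instantons of arbitrary charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

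\begin{document}

\begin{abstract}
We determine the homotopy type and the integral cohomology ring of the rank stable moduli space of framed instantons, of any charge $k$, on a connected sum of projective planes. The ring is generated by Chern classes of Dirac index bundles, and the only relations say that these bundles have rank $k$. As applications we prove two conjectures of Santos and find the exact connectivity of the rank stabilization map.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $q\ge0$, $k\ge1$ and $r\ge2$. Let $X_q$ be the connected sum of $q$ copies of $\CP^2$, with a base point $x_\infty$ and one of the metrics for which Buchdahl \cite{Buc93} identifies instantons with holomorphic bundles. Consider the $SU(r)$ bundle with $c_2=-k$. We write $\Bb_k^r(X_q)$ for its space of connections, framed at $x_\infty$ and taken up to gauge equivalence, and $\Mm_k^r(X_q)$ for the subspace of self-dual ones. Adding trivial summands and passing to the direct limit gives the rank stable spaces $\Mm_k^\infty(X_q)\subset\Bb_k^\infty(X_q)$.

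Let $e_1,\dots,e_q$ be the standard basis of $H^2(X_q)$. Each subset $I\subset\{1,\dots,q\}$ determines a $Spin^c$ structure, with class $c_I=\sum_{i\notin I}e_i-\sum_{i\in I}e_i$, and hence a Dirac operator $\Dd_I$. Coupling it to connections gives a $K$-theory class $\Ind\Dd_I$ of virtual rank $k$ on $\Bb_k^r(X_q)$. We put
\[
C=c(\Ind\Dd_\emptyset),\qquad C^{(i)}=c(\Ind\Dd_{\{i\}}),\qquad S^{(i)}=C^{-1}C^{(i)},
\]
where $c$ is the total Chern class. A subscript $n$ denotes the component of degree $2n$.

Kirwan \cite{Kir94} and Sanders \cite{San95} proved that $\Mm_k^\infty(S^4)\simeq BU(k)$, and Bryan and Sanders \cite{BrSa97} that $\Mm_k^\infty(\CP^2)\simeq BU(k)^2$. For $q\ge2$, Santos \cite{S03a,S03b} computed the cohomology in charges $1$ and $2$. By Taubes' theorem \cite{Tau89}, the limit of the spaces $\Mm_k^\infty(X_q)$ as $k\to\infty$ is $\Bb_k^\infty(X_q)\simeq BU^{q+1}$. Santos showed for $k\le2$ that the map to this limit is onto in cohomology, and conjectured the same for every $k$ \cite[Conjecture 1.3]{S03b}. Our first theorem proves the conjecture and gives all the relations.

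\begin{teor}\label{tA}
For all $k$ and $q$, the ring $H^*(\Mm_k^\infty(X_q);\Zz)$ is the quotient of $\Zz[C_n,C_n^{(i)};\,1\le n\le k,\ 1\le i\le q]$ by the ideal generated by the classes
\[
c_n(\Ind\Dd_I)=\Big(C\prod_{i\in I}S^{(i)}\Big)_n,\qquad 2\le|I|\le k+1,\quad k<n\le2k.
\]
In particular $H^*(\Bb_k^\infty(X_q);\Zz)\to H^*(\Mm_k^\infty(X_q);\Zz)$ is onto. The cohomology is torsion free and, with $(t)_j=(1-t)\cdots(1-t^j)$,
\begin{equation}\label{series}
\sum_n\operatorname{rank}H^{2n}(\Mm_k^\infty(X_q))\,t^n=
\sum_{j_0+\dots+j_q=k}\frac1{(t)_{j_0}}\prod_{i=1}^q\frac{t^{j_i^2}}{(t)_{j_i}^2}.
\end{equation}
\end{teor}

Behind this lies a description of the homotopy type. Let $V,V_1,\dots,V_q$ be complex vector spaces of dimension $k$, and set
\begin{gather*}
G=GL(V)\times\prod_iGL(V_i),\qquad D=\bigoplus_i\Hom(V,V_i),\\
D^\circ=\{(d_1,\dots,d_q)\in D\mid\text{the sum }\ker d_1+\dots+\ker d_q\text{ is direct}\}.
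\end{gather*}
Equivalences will mean weak homotopy equivalences. A map is $n$-connected if it is bijective on $\pi_j$ for $j<n$ and onto on $\pi_n$.

\begin{teor}\label{tB}
There is an equivalence $\Mm_k^\infty(X_q)\simeq D^\circ\times_GEG$. For all $k$, $q$ and $r$, the map $\Mm_k^r(X_q)\to\Mm_k^\infty(X_q)$ is $(2r-3)$-connected and is not $(2r-2)$-connected.
\end{teor}

So Theorem \ref{tA} also computes $H^*(\Mm_k^r(X_q))$ through degree $2r-4$, however large the charge.

In \cite{S20} Santos used Whitney sums to build, for the graded spaces $\Mm^\infty(X)=\coprod_k\Mm_k^\infty(X)$, a map from a bar construction
\begin{equation}\label{bar}
\mathrm B\big(\Mm^\infty(S^4),\,\Mm^\infty(S^4)^q,\,\Mm^\infty(\CP^2)^q\big)\longrightarrow\Mm^\infty(X_q).
\end{equation}
He proved that it is an equivalence in charges $k\le2$ and conjectured that it is one in general \cite[Conjecture 1]{S20}.

\begin{teor}\label{tC}
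The map \eqref{bar} is an equivalence in every charge.
\end{teor}

The same paper shows that the Atiyah--Jones map $\Mm_k^\infty\to\Bb_k^\infty$ is onto in homology through degree $2k+1$. We obtain its exact connectivity.

\begin{teor}\label{tD}
If $k+3\le r\le\infty$, the inclusion $\Mm_k^r(X_q)\to\Bb_k^r(X_q)$ is $(2k+1)$-connected and is not $(2k+2)$-connected. For every $r$ it induces isomorphisms in homotopy and homology in degrees at most $\min(2k,2r-4)$.
\end{teor}

We prove nothing about metrics outside Buchdahl's class. We also do not determine the sharp Atiyah--Jones range for $r<k+3$; see \cite{BHMM93,Gas08} for rank $2$.

The plan is to present $\Mm_k^r(X_q)$ as the quotient by $G$ of a space of matrices, and then to forget all the matrices except $d_1,\dots,d_q$. Section 2 gives this presentation, whose proof is in the appendix, and identifies the index bundles. In section 3 we compute $H_G^*(D^\circ)$ from the orbits of $G$. In section 4 we show that the forgetful map is $(2r-3)$-connected. The four theorems are deduced in section 5.

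\section{The moduli space and the index bundles}

Let $\pi:\Pp_q\to\Pp^2$ be the blow-up at distinct points $p_i=(x_i,y_i)\in\Cc^2$, $1\le i\le q$. We choose the linear coordinates $(x,y)$ so that the $x_i$ are distinct. Write $L$ for the line at infinity, $E_i$ for the exceptional curves, $E_I=\sum_{i\in I}E_i$ and $E=\sum_iE_i$. The canonical class is $E-3L$. Collapsing $L$ gives an orientation reversing map $\Pp_q\to X_q$, and we fix signs so that $e_i$ pulls back to $-[E_i]$.

Put $W=\Cc^r$. By \cite{Buc93,Mat00}, pullback identifies $\Mm_k^r(X_q)$ with the moduli space of holomorphic bundles $\Ee$ on $\Pp_q$ with $c_1=0$, $c_2=k$ and a framing $\Ee|_L\cong W\otimes\Oo_L$. This is a smooth variety of dimension $2rk$, and it carries a universal framed bundle $\mathbb E$ (see \cite{Hen09}). From now on we often omit $X_q$ from the notation.

\begin{defi}
A configuration consists of linear maps $A,B\in\End V$, $g:W\to V$, $h:V\to W$ and, for each $i$, maps $d_i:V\to V_i$, $a_i,b_i:V_i\to V$, $h_i:V_i\to W$, such that
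\begin{gather}
a_id_i=A-x_i,\qquad b_id_i=B-y_i,\qquad h_id_i=h,\label{fact}\\
[A,B]+gh=0,\qquad (A-x_i)b_i-(B-y_i)a_i+gh_i=0.\label{integ}
\end{gather}
We denote the $G$-variety of configurations by $R$.
\end{defi}

Set $M=V\oplus V\oplus W$, $m_i=(a_i,b_i,h_i):V_i\to M$, and
\begin{equation}\label{adhm}
\alpha=\begin{pmatrix}A-x\\B-y\\h\end{pmatrix},\qquad
\beta=\begin{pmatrix}y-B&A-x&g\end{pmatrix}.
\end{equation}
We regard $\alpha$ and $\beta$ as matrices of linear forms on $\Pp^2$. The equations say that $\beta\alpha=0$, $\alpha(p_i)=m_id_i$ and $\beta(p_i)m_i=0$.

Suppose that each $m_i$ is injective. Let $\Ff\subset M\otimes\Oo(E)$ be the sheaf of sections whose polar part along $E_i$ lies in $m_i(V_i)$. Near $E_i$ it is $V_i\otimes\Oo(E_i)\oplus M'\otimes\Oo$, where $M'$ is a complement of $m_i(V_i)$. So it is locally free, and there is an exact sequence
\begin{equation}\label{F}
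0\to M\otimes\Oo\to\Ff\to\bigoplus_iV_i\otimes\Oo_{E_i}(-1)\to0.
\end{equation}
By the equations, $\alpha$ and $\beta$ define a complex
\begin{equation}\label{monad}
V\otimes\Oo(E-L)\xrightarrow{\ \alpha\ }\Ff\xrightarrow{\ \beta\ }V\otimes\Oo(L).
\end{equation}
We call the configuration \emph{non-degenerate} if the $m_i$ are injective and, on every fibre of \eqref{monad}, $\alpha$ is injective and $\beta$ is onto. Let $R^\nd\subset R$ be the open set of these. The following theorem is proved in the appendix.

\begin{teor}\label{tmonad}
Taking the cohomology of \eqref{monad} defines a holomorphic principal $G$-bundle $R^\nd\to\Mm_k^r$. Adding a trivial summand to a bundle corresponds to enlarging $W$ and extending $g,h,h_i$ by zero.
\end{teor}

Thus $V$ and the $V_i$ define vector bundles of rank $k$ on $\Mm_k^r$, which we denote by the same letters. We write $\chi$ for the Euler characteristic along $\Pp_q$, with values in $K(\Mm_k^r)$.

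\begin{prop}\label{pindex}
In $K(\Mm_k^r)$ we have
\[
\Ind\Dd_I=-\chi\big(\mathbb E(E_I-L)\big)=[V]+\sum_{i\in I}([V_i]-[V]).
\]
\end{prop}
\begin{proof}
Both $\Dd_I$ and the Dolbeault operator of $\Oo(E_I-L)$ have index zero. Hence we may replace the universal bundle by $[\mathbb E]-r$, which the framing makes into a class with compact support in $\Pp_q\setminus L=X_q\setminus\{x_\infty\}$. The $Spin^c$ structure of the Dolbeault operator has class $L-E+2E_I$, which equals $c_I$ on this open set. The two orientations are opposite, so the first equality follows from the families index theorem \cite{AS71}.

Now twist \eqref{F} and \eqref{monad} by $\Oo(E_I-L)$. The sheaves $\Oo(E_I-L)$, $\Oo(E+E_I-2L)$ and $\Oo(E_I)$ have Euler characteristics $0$, $-|I|$ and $1$. That of $\Oo_{E_i}(-1)\otimes\Oo(E_I)$ is $-1$ if $i\in I$ and $0$ otherwise. This gives the second equality.
\end{proof}

We will also need the following fact; compare \cite{S03b}.

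\begin{prop}\label{pB}
The classes $\Ind\Dd_I$ with $|I|\le1$ define an equivalence $\Bb_k^\infty\to BU^{q+1}$. The map $\Bb_k^r\to\Bb_k^\infty$ is $(2r-3)$-connected.
\end{prop}
\begin{proof}
The space $\Bb_k^r$ is equivalent to a component of the space of based maps $X_q\to BSU(r)$ \cite[\S5.1]{DoKr90}. The second claim follows because $BSU(r)\to BSU$ is $(2r+1)$-connected and $\dim X_q=4$.

For $n\ge1$ we have $\pi_n\Bb_k^\infty=K_c^{-n}(\Pp_q\setminus L)$. As in the previous proof, the index maps are, up to sign, the Poincar\'e duality pairings with $\Oo,\Oo(E_1),\dots,\Oo(E_q)$. These line bundles form a basis for the $K$-theory of $\Pp_q\setminus L\simeq\bigvee_qS^2$, which proves the first claim.
\end{proof}

\section{Orbits}

In this section we compute the equivariant cohomology of $D^\circ$. For $I\subset\{1,\dots,q\}$ consider the map
\[
\psi_I:V^I\to V\oplus\bigoplus_{i\in I}V_i,\qquad
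(v_i)\mapsto\Big(-\sum_iv_i,\ (d_iv_i)_i\Big).
\]
It is injective exactly when the spaces $\ker d_i$, $i\in I$, are independent. So on $D^\circ$ its cokernel is an equivariant vector bundle $V_I$ of rank $k$, with class $[V]+\sum_{i\in I}([V_i]-[V])$. Let $\Lambda=H_G^*(D;\Zz)$. This is the polynomial ring on the Chern classes of $V,V_1,\dots,V_q$.

\begin{teor}\label{tring}
The restriction $\Lambda\to H_G^*(D^\circ;\Zz)$ is onto. Its kernel is generated by the classes $c_n(V_I)$ with $2\le|I|\le k+1$ and $k<n\le2k$.
\end{teor}

We first study the orbits. For $J=(j_1,\dots,j_q)$ with $j_0:=k-\sum_{i\ge1} j_i\ge0$, let $O_J\subset D^\circ$ be the set where $\dim\ker d_i=j_i$ for all $i$. The group $GL(V)$ is transitive on tuples of independent subspaces of given dimensions, and $GL(V_i)$ is transitive on maps with a given kernel. Hence the $O_J$ are the orbits of $G$. On $O_J$ we have the bundles
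\[
K_i=\ker d_i,\qquad Q_i=\coker d_i,\qquad K_0=V/\textstyle\bigoplus_{i\ge1}K_i,
\]
and
\begin{equation}\label{onorbit}
[V]=[K_0]+\sum_{i\ge1}[K_i],\qquad [V_i]=[V]-[K_i]+[Q_i].
\end{equation}

The next proposition uses the argument of Atiyah and Bott \cite{AB83}. We write $CH$ for Chow groups, and refer to \cite{EG98} for their equivariant version.

\begin{prop}\label{porbits}
\begin{enumerate}
\item $H_G^*(D^\circ;\Zz)$ is free and lies in even degrees. Its Poincar\'e series is the right side of \eqref{series}.
\item The cycle map $CH_G^*(D^\circ)\to H_G^{2*}(D^\circ;\Zz)$ is an isomorphism.
\item With coefficients in any field, $H_G^*(D^\circ)\to\bigoplus_JH_G^*(O_J)$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
The stabilizer of a point of $O_J$ is the semidirect product of a unipotent group and $GL(K_0)\times\prod_{i\ge1}GL(K_i)\times GL(Q_i)$. So $CH_G^*(O_J)$ and $H_G^*(O_J)$ are both the polynomial ring on the Chern classes of $K_0,K_i,Q_i$. The normal bundle of $O_J$ is $\bigoplus_{i\ge1}\Hom(K_i,Q_i)$, of rank $\nu=\sum_{i\ge1}j_i^2$. Its Euler class is a product of differences of distinct Chern roots, so it is not a zero divisor over any field.

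Add the orbits one at a time, in order of decreasing dimension. At each stage we have an open set $\Omega$ and an orbit $O_J$ closed in it. By induction all the groups lie in even degrees, so the Gysin sequence breaks into short exact sequences
\[
0\to H_G^{*-2\nu}(O_J)\to H_G^*(\Omega)\to H_G^*(\Omega\setminus O_J)\to0.
\]
This gives (1). The right exact localization sequence of Chow groups maps to this sequence, and a diagram chase gives (2). Finally, the first map followed by restriction to $O_J$ is multiplication by the Euler class. Hence a class which vanishes on both $O_J$ and $\Omega\setminus O_J$ is zero, and (3) follows.
\end{proof}

We now prove Theorem \ref{tring}, adapting Pragacz's method for degeneracy loci \cite{Pra88}.

\begin{proof}[Proof of Theorem \ref{tring}]
By Proposition \ref{porbits}(2) we can work with Chow groups. By the localization sequence, $\Lambda=CH_G^*(D)\to CH_G^*(D^\circ)$ is onto, and its kernel $\mathfrak a$ is the image of $CH_*^G(D\setminus D^\circ)$.

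For $|I|\ge2$ let $F_I=\{(v_i)\in V^I\mid\sum v_i=0\}$, and let $\Pp(F_I)$ be its space of lines. Put
\[
T_I=\{([v],d)\in\Pp(F_I)\times D\mid d_iv_i=0\text{ for all }i\in I\}.
\]
Suppose that the kernels of the $d_i$ are dependent, over any extension field of $\Cc$. Choose a relation $\sum_{i\in I}v_i=0$ among them with $I$ minimal. Any $|I|-1$ of the $v_i$ are then linearly independent, so $2\le|I|\le k+1$. Thus every scheme point of $D\setminus D^\circ$ lifts, with the same residue field, along the proper map
\[
\coprod_{2\le|I|\le k+1}T_I\longrightarrow D\setminus D^\circ.
\]
The same holds on the mixed spaces which define equivariant Chow groups. So this map is onto on $CH_*^G$, and $\mathfrak a$ is the sum of the images of the groups $CH_*^G(T_I)$.

The scheme $T_I$ is the zero locus of a section of $\mathcal V=\bigoplus_{i\in I}V_i\otimes\Oo(1)$. Let $\zeta_I\in CH_*^G(T_I)$ be the localized top Chern class of this section \cite[\S14.1]{Ful98}, and let $\xi=c_1(\Oo(1))$. Let $P_I\subset\Pp(F_I)$ be the open set where no $v_i$ vanishes, and let $T_I^\circ$ be the part of $T_I$ above it. Over $P_I$ the section is a surjective linear function of $d$. Hence $T_I^\circ$ is a vector bundle over $P_I$, and $\zeta_I$ restricts to $[T_I^\circ]$.

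The $\Lambda$-module $CH_G^*(P_I)$ is generated by the powers of $\xi$. Any one of the $v_i$ is a nowhere vanishing section of $V\otimes\Oo(1)$ on $P_I$, which gives a monic equation of degree $k$ for $\xi$. Therefore the classes $\xi^a\zeta_I$ with $0\le a<k$ generate $CH_*^G(T_I^\circ)$. The complement $T_I\setminus T_I^\circ$ is the union of the $T_{I'}$ with $I'\subsetneq I$. By induction on $|I|$, the ideal $\mathfrak a$ is generated by the images in $\Lambda$ of the classes $\xi^a\zeta_I$, for $0\le a<k$ and $2\le|I|\le k+1$.

It remains to compute these images. In $\Pp(F_I)\times D$ the class $\zeta_I$ becomes
\[
c_{\rm top}(\mathcal V)=\sum_jc_j\Big(\bigoplus_{i\in I}V_i\Big)\,\xi^{|I|k-j}.
\]
Integration over $\Pp(F_I)$ sends $\xi^{\dim F_I-1+m}$ to $(c(F_I)^{-1})_m$, and $[F_I]=(|I|-1)[V]$. So the image of $\xi^a\zeta_I$ is
\[
c_{k+1+a}\Big(\sum_{i\in I}[V_i]-[F_I]\Big)=c_{k+1+a}(V_I).\qedhere
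\]
\end{proof}

\begin{prop}\label{pconn}
The space $D^\circ$ is $2k$-connected.
\end{prop}
\begin{proof}
Its complement in the vector space $D$ is the union of the images of the $T_I^\circ$. Each $T_I^\circ$ has dimension $\dim D+(|I|-1)k-1-|I|k=\dim D-(k+1)$.
\end{proof}

\section{Instantons and linear maps}

The purpose of this section is to prove the following comparison.

\begin{teor}\label{tcomp}
The map $R^\nd\to D$ which keeps only $(d_1,\dots,d_q)$ takes values in $D^\circ$, and $R^\nd\to D^\circ$ is $(2r-3)$-connected.
\end{teor}

Let $Z=Z_k$ be the variety of tuples $z=(A,(a_i),(d_i))$ with $a_id_i=A-x_i$ for all $i$. Write $\psi=\psi_{\{1,\dots,q\}}$ and $V'=\coker\psi$. The natural maps $\iota:V\to V'$ and $\iota_i:V_i\to V'$ satisfy $\iota_id_i=\iota$, and $V'$ is universal for this property.

\begin{lem}\label{lZ}
$Z$ is an affine bundle of rank $k^2$ over $D^\circ$. In particular it is smooth, of dimension $\dim G$.
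\end{lem}
\begin{proof}
We have $\ker d_i\subset\ker(A-x_i)$ and the $x_i$ are distinct, so $Z$ maps to $D^\circ$. The equations say that the map $(A,a_1,\dots,a_q):V\oplus\bigoplus V_i\to V$, composed with $\psi$, is $(v_i)\mapsto-\sum x_iv_i$. Since $\psi$ is injective, the solutions form a torsor under $\Hom(V',V)$.
\end{proof}

Given $z\in Z$, make $V$ and $V_i$ into $\Cc[x]$-modules by letting $x$ act as $A$ and as $d_ia_i+x_i$. The maps $a_i,d_i$ are then module maps. So $V'$ is a module too, on which $x$ acts by an operator $A'$ with
\[
A'\iota=\iota A,\qquad A'\iota_i=\iota a_i+x_i\iota_i.
\]
Taking generalized eigenspaces gives a decomposition $z=\bigoplus_{t\in\Cc}z_t$. The spaces $V_t$ and $V_{i,t}$ have the same dimension, because $a_id_i$ and $d_ia_i$ have the same characteristic polynomial. If $t\ne x_i$, then $d_i:V_t\to V_{i,t}$ is invertible and determines $a_i$ on $V_{i,t}$. This leaves two cases.
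\begin{itemize}
\item If $t$ is none of the $x_i$, then $\iota:V_t\to V'_t$ is an isomorphism, and $z_t$ amounts to the nilpotent operator $A-t$ on $V_t$.
\item If $t=x_i$, then $\iota_i:V_{i,t}\to V'_t$ is an isomorphism, and $z_t$ amounts to the odd nilpotent operator $a_i+d_i$ on the $\Zz/2$-graded space $V_t\oplus V_{i,t}$.
\end{itemize}
In both cases the Jordan form, graded in the second case, leaves finitely many isomorphism classes of $z_t$ in each dimension.

\begin{lem}\label{lnormal}
$R$ is isomorphic to the variety of tuples $(z,b,g,h')$, with $z\in Z$, $b:V'\to V$, $g:W\to V$ and $h':V'\to W$, such that
\begin{equation}\label{one}
Ab-bA'+gh'=0.
\end{equation}
Under this isomorphism $h=h'\iota$ and $h_i=h'\iota_i$.
\end{lem}
\begin{proof}
Choose a polynomial $P$ with $P(x_i)=y_i$, and write $P(x)-y_i=(x-x_i)P_i(x)$. Replacing $B$ by $B-P(A)$ and $b_i$ by $b_i-P_i(A)a_i$ turns \eqref{fact} and \eqref{integ} into the same equations with all $y_i=0$. The last two equations of \eqref{fact} now say that $(B,b_i)$ and $(h,h_i)$ come from unique maps $b$ and $h'$ on $V'$. Composing \eqref{one} with $\iota$ and with $\iota_i$ gives the two equations \eqref{integ}.
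\end{proof}

Let $R_g\subset R$ be the open set where $g(W)$ generates the module $V$. Let $R_h\subset R$ be the open set where $\ker h'$ contains no nonzero submodule of $V'$.

\begin{lem}\label{lnd}
$R_g\cap R_h\subset R^\nd$.
\end{lem}
\begin{proof}
On $L$ the rank conditions on $\alpha$ and $\beta$ always hold. On $R_g$ the map $(A-x,\ g)$ is onto for all $x\in\Cc$. So $\beta$ is onto everywhere, already on the subsheaf $M\otimes\Oo$ of $\Ff$.

On $R_h$ no eigenvector of $A'$ is killed by $h'$. Since $\iota_i$ is injective on $V_{i,x_i}$, it follows that
\begin{equation}\label{star}
u\in V_i,\quad d_ia_iu=0,\quad h_iu=0\qquad\Longrightarrow\qquad u=0.
\end{equation}
In particular $m_i$ is injective.

Suppose that $\alpha(x,y)v=0$ with $v\ne0$ and $(x,y)\in\Cc^2$. Then $A'\iota v=x\,\iota v$ and $h'\iota v=0$, so $\iota v=0$. By the two cases above, $x=x_i$ for some $i$ and $d_iv=0$. Hence $Bv=y_iv$, and $(x,y)=p_i$. So $\alpha$ is injective away from $E$.

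Finally consider a point $[\lambda_1:\lambda_2]\in E_i$. In the local splitting of $\Ff$, the fibre of $\alpha$ there is, up to nonzero scalars,
\[
v\longmapsto\big(d_iv,\ (\lambda_1v,\lambda_2v,0)\bmod m_i(V_i)\big)\in V_i\oplus M/m_i(V_i).
\]
If $v$ is in the kernel, then $d_iv=0$ and $(\lambda_1v,\lambda_2v,0)=m_iu$ for some $u$. So $d_ia_iu=\lambda_1d_iv=0$ and $h_iu=0$. By \eqref{star} we get $u=0$, and hence $v=0$.
\end{proof}

To bound the complements of $R_g$ and $R_h$ we need an inequality. We write $\hom$ for the dimension of a space of $\Cc[x]$-module maps, and $e(z)$ for the dimension of the automorphism group of $z$.

\begin{lem}\label{lineq}
For every $z\in Z$ and every finite dimensional $\Cc[x]$-module $K$,
\[
\hom(K,V')+\hom(V,K)\le\hom(K,K)+e(z).
\]
The same holds with $\hom(K,V')+\hom(V,K)$ written as $\hom(V',K)+\hom(K,V)$.
\end{lem}
\begin{proof}
All the terms are sums over eigenvalues, so we may assume that there is a single eigenvalue $t$. Let $\kappa_n,\mu_n,\nu_n$ be the numbers of Jordan blocks of size at least $n$ in $K,V,V'$. Then $\hom(V,K)=\hom(K,V)=\sum\kappa_n\mu_n$, and likewise for the other pairs. Since
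\[
\kappa_n(\mu_n+\nu_n)\le\kappa_n^2+\tfrac14(\mu_n+\nu_n)^2,
\]
it is enough to show that $e(z)\ge\frac14\sum(\mu_n+\nu_n)^2$. If $t$ is none of the $x_i$, then $\mu_n=\nu_n$ and equality holds.

Let $t=x_i$, and let $\lambda_n$ count the Jordan blocks of size at least $n$ of $X=a_i+d_i$. As $X^2=(A-t)\oplus(A'-t)$, we have $\mu_n+\nu_n=\lambda_{2n-1}+\lambda_{2n}$. We now use an observation of Kostant and Rallis \cite{KR71}. The operator $[X,\cdot\,]$ exchanges the even and odd parts of $\End(V\oplus V_i)$, which have the same dimension. Its two restrictions are adjoint up to sign under the trace form, so they have the same rank. Hence the even part of the centralizer of $X$ has half the total dimension, and
\[
e(z)=\tfrac12\sum\lambda_n^2\ge\tfrac14\sum(\lambda_{2n-1}+\lambda_{2n})^2.\qedhere
\]
\end{proof}

The following count is in the style of \cite{CB01}.

\begin{prop}\label{pdim}
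$R\setminus R_h$ and $R\setminus R_g$ have dimension at most $\dim G+2rk-(r-1)$.
\end{prop}
\begin{proof}
Fix $(z,h')$, and let $K$ be the largest submodule of $V'$ contained in $\ker h'$. Equation \eqref{one} is linear in $(b,g)$. Under the trace pairing, the annihilator of the image of $(b,g)\mapsto Ab-bA'+gh'$ consists of the maps $\eta:V\to V'$ with $\eta A=A'\eta$ and $h'\eta=0$. These are the module maps $V\to K$. So the solutions $(b,g)$ form a vector space of dimension
\begin{equation}\label{fibre}
rk+\hom(V,K).
\end{equation}

On $R\setminus R_h$ we have $m=\dim K\ge1$. Let $t_1,\dots,t_s$ be the eigenvalues of $K$, so that $s\le m$, and put $z_0=z_{t_1}\oplus\dots\oplus z_{t_s}$. Divide $R\setminus R_h$ into finitely many constructible pieces by fixing $s$, the coincidences between the $t_j$ and the $x_i$, and the Jordan types of $K$ and $z_0$ at each $t_j$. We bound the dimension of a piece by choosing the data in turn.
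\begin{enumerate}
\item The eigenvalues $t_j$ depend on at most $s$ parameters. They determine $K$ and $z_0$ up to isomorphism.
\item The point $z$ depends on at most $\dim G-e(z_0)$ parameters. Indeed, let $z_0\in Z_n$ and let $G_{k-n}$ be the group acting on $Z_{k-n}$. Then $z$ is in the image of the map $G\times Z_{k-n}\to Z$, $(\gamma,z_1)\mapsto\gamma(z_0\oplus z_1)$. This map is invariant under a free action of $\operatorname{Aut}(z_0)\times G_{k-n}$, and $\dim Z_{k-n}=\dim G_{k-n}$ by Lemma \ref{lZ}.
\item The submodules of $V'$ isomorphic to $K$ depend on at most $\hom(K,V')-\hom(K,K)$ parameters.
\item The map $h':V'/K\to W$ depends on $r(k-m)$ parameters.
\item The pair $(b,g)$ contributes \eqref{fibre}.
\end{enumerate}
Add these and apply Lemma \ref{lineq} to $z_0$ and $K$. The total is at most
\[
\dim G+2rk+s-rm\le\dim G+2rk-(r-1).
\]

For $R\setminus R_g$, fix $(z,g)$ instead, and let $K$ be the quotient of $V$ by the submodule generated by $g(W)$. The solutions $(b,h')$ form a space of dimension $rk+\hom(K,V')$. The quotients of $V$ isomorphic to $K$ depend on at most $\hom(V,K)-\hom(K,K)$ parameters, and $g$ on $r(k-m)$. The total is the same.
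\end{proof}

\begin{proof}[Proof of Theorem \ref{tcomp}]
The first claim follows from Lemma \ref{lZ}. Let $Y$ be the total space of the vector bundle $\Hom(V',W)$ over $Z$. Let $Y_h\subset Y$ be the open set where $\ker h'$ contains no nonzero submodule. By \eqref{fibre}, $R_h$ is a vector bundle of rank $rk$ over $Y_h$, so it is smooth of dimension $\dim G+2rk$. The same is true of $R^\nd$, by Theorem \ref{tmonad}. All the fibres of $R\to Y$ have dimension at least $rk$, so Proposition \ref{pdim} shows that $Y\setminus Y_h$ has codimension at least $r-1$ in $Y$.

Put $R^\circ=R_g\cap R_h$. By Lemma \ref{lnd} and Proposition \ref{pdim}, each of
\[
R^\circ\subset R^\nd,\qquad R^\circ\subset R_h,\qquad Y_h\subset Y
\]
is obtained by removing from a complex manifold a closed subvariety of codimension at least $r-1$. By transversality these inclusions are $(2r-3)$-connected. The maps $R_h\to Y_h$ and $Y\to Z\to D^\circ$ are equivalences. Hence $R^\circ\to D^\circ$ is $(2r-3)$-connected. It factors through the $(2r-3)$-connected map $R^\circ\to R^\nd$, and the theorem follows.
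\end{proof}

\section{Applications}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{tB}]
By Theorems \ref{tmonad} and \ref{tcomp} we have maps
\[
\Mm_k^r\xleftarrow{\ \simeq\ }R^\nd\times_GEG\longrightarrow D^\circ\times_GEG.
\]
They are compatible with increasing $r$, and the second is $(2r-3)$-connected. Passing to the limit gives the equivalence, and shows that $\Mm_k^r\to\Mm_k^\infty$ is $(2r-3)$-connected.

To see that this is sharp, take $s>r$ and consider the slant product
\[
\theta=c_{r+1}(\mathbb E)/[\Pp_q]\in H^{2r-2}(\Mm_k^s;\mathbb Q)=H^{2r-2}(\Mm_k^\infty;\mathbb Q).
\]
It vanishes on $\Mm_k^r$, where $\mathbb E$ is the sum of a bundle of rank $r$ and a trivial bundle. It remains to show that $\theta\ne0$. Pulling back bundles from $\Pp^2$ reduces this to the case $q=0$. There \eqref{monad} gives $\ch\mathbb E=s-\ch(V)\,[L]^2$. Products of Chern characters of positive degree vanish, so $\theta=\pm r!\,\ch_{r-1}(V)$. This class is nonzero in $H^*(BU(k);\mathbb Q)$.
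\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
The equivalence of Theorem \ref{tB} respects the bundles $V$ and $V_i$. By Proposition \ref{pindex} it identifies $[V_I]$ with $\Ind\Dd_I$. Now apply Theorem \ref{tring} and Proposition \ref{porbits}(1). The generators are Chern classes of index bundles, so they extend to $\Bb_k^\infty$.
\end{proof}

As an example, we recover the presentation of \cite{S03b}. By inclusion and exclusion, the relations can be replaced by $\big(C\prod_{i\in I}(S^{(i)}-1)\big)_n$, with the same ranges of $I$ and $n$. Let $k=2$. Then $S^{(i)}_3=-C_1S^{(i)}_2-C_2S^{(i)}_1$, and the pairs $I=\{i,j\}$ give
\[
C_1S^{(i)}_1S^{(j)}_1+S^{(i)}_1S^{(j)}_2+S^{(i)}_2S^{(j)}_1,\qquad
S^{(i)}_2S^{(j)}_2-C_2S^{(i)}_1S^{(j)}_1.
\]
Modulo these, the triples $I=\{i,j,l\}$ give $S^{(i)}_1S^{(j)}_1S^{(l)}_1$ and $S^{(i)}_1S^{(j)}_1S^{(l)}_2$.

For the bar construction we need generators of the homology. Let $q\ge1$ and let $J=(j_1,\dots,j_q)$ have sum $k$. Pull back bundles from the blow-ups of $\Pp^2$ at the single points $p_i$, and take their Whitney sum. This defines a map
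\[
\omega_J:\prod_iBU(j_i)^2\simeq\prod_i\Mm_{j_i}^\infty(X_1)\longrightarrow\Mm_k^\infty(X_q).
\]

\begin{prop}\label{pgen}
The images of the maps $(\omega_J)_*$ generate $H_*(\Mm_k^\infty(X_q);\Zz)$.
\end{prop}
\begin{proof}
The homology groups are free of finite rank. So it suffices to show that, over any field, a cohomology class $u$ killed by every $\omega_J^*$ is zero. By Theorem \ref{tA}, $u$ is a polynomial in the Chern classes of $V$ and the $V_i$. Let $N_i,N_i'$ be the two universal bundles on $BU(j_i)^2$. The formula with $\chi$ in Proposition \ref{pindex} gives
\[
\omega_J^*[V]=\sum_i[N_i],\qquad \omega_J^*[V_i]=\omega_J^*[V]-[N_i]+[N_i'].
\]
Take any orbit of $G$ in $D^\circ$, and substitute
\[
N_1=K_1\oplus K_0,\quad N_1'=Q_1\oplus K_0,\qquad N_i=K_i,\quad N_i'=Q_i\quad(i\ge2).
\]
The ranks of the $N_i$ add up to $k$, and the formulas above become \eqref{onorbit}. Hence $u$ vanishes on every orbit, and $u=0$ by Proposition \ref{porbits}(3).
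\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
We may assume that $q\ge1$. Santos proved that the charge $k$ component of the bar construction is simply connected, and that \eqref{bar} is injective in homology \cite[\S\S1.1, 8]{S20}. On the space of $0$-simplices, \eqref{bar} is the Whitney sum of pullbacks. So every $\omega_J$ factors through it up to homotopy, and by Proposition \ref{pgen} it is also onto in homology. The space $\Mm_k^\infty(X_q)$ is simply connected, by Theorem \ref{tB} and Proposition \ref{pconn}. Whitehead's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
By Propositions \ref{pindex} and \ref{pB}, the inclusion $\Mm_k^\infty\to\Bb_k^\infty$ is identified with the composite
\[
D^\circ\times_GEG\to BG\simeq BU(k)^{q+1}\to BU^{q+1}.
\]
Both maps are $(2k+1)$-connected, the first by Proposition \ref{pconn}. The maps $\Mm_k^r\to\Mm_k^\infty$ and $\Bb_k^r\to\Bb_k^\infty$ are $(2r-3)$-connected. This gives the isomorphisms in degrees at most $\min(2k,2r-4)$.

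Now let $r\ge k+3$, so that $2k+2\le2r-4$. Then $\pi_{2k+1}\Bb_k^r=\pi_{2k+1}BU^{q+1}=0$, so the inclusion is $(2k+1)$-connected. The class $c_{k+1}(\Ind\Dd_\emptyset)$ is nonzero on $\Bb_k^r$ and zero on $\Mm_k^r$, so the inclusion is not $(2k+2)$-connected.
\end{proof}

\appendix
\section{Monads}

Here we prove Theorem \ref{tmonad}. For $q=0$ it is due to Donaldson \cite{Don84}, and for $q=1$ the configurations are equivalent to those of King \cite{Kin89}. Monads for several blow-ups, with a trivial middle term, were constructed by Buchdahl \cite{Buc04} and Henni \cite{Hen09}. Allowing the middle term $\Ff$ lets us keep the group $G$ reductive. The construction is Horrocks' method of killing cohomology. A sheaf is called acyclic if all its cohomology groups vanish.

\medskip\noindent\emph{Step 1: from a bundle to a monad.}
Let $\Ee$ be a framed bundle. It is trivial on a general line. So $\Ee(-mL+F)$ and $\Ee^*(-mL+F)$ have no sections when $m\ge1$ and $F$ is a divisor supported on $E$. By Serre duality and Riemann--Roch, $\Ee(-L)$ and $\Ee(-2L)$ have cohomology only in degree one, of dimension $k$. Call these groups $V$ and $V^-$.

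Form the universal extension
\[
0\to\Ee\to\mathcal Q\to V\otimes\Oo(L)\to0.
\]
Then $\mathcal Q(-L)$ is acyclic, and $H^*(\mathcal Q(-2L))=H^*(\Ee(-2L))$. By Serre duality $\Ext^1(\mathcal Q,\Oo(E-L))=(V^-)^*$, so there is a second universal extension
\[
0\to V^-\otimes\Oo(E-L)\to\Ff\to\mathcal Q\to0.
\]
The connecting map $H^1(\mathcal Q(-2L))\to V^-\otimes H^2(\Oo(E-3L))$ is an isomorphism, so $\Ff(-2L)$ is acyclic. So is $\Ff(-L)$, because $\Oo(E-2L)$ is. We obtain a monad $V^-\otimes\Oo(E-L)\to\Ff\to V\otimes\Oo(L)$ with cohomology $\Ee$.

\medskip\noindent\emph{Step 2: the middle term.}
By Beilinson's theorem, a complex on $\Pp^2$ whose twists by $\Oo(-1)$ and $\Oo(-2)$ are acyclic is a sum of shifts of $\Oo$. This applies to $R\pi_*\Ff$. Since $R^1\pi_*\Ff$ is torsion, we get $R\pi_*\Ff=M\otimes\Oo$ with $M=H^0(\Ff)$.

The evaluation map $M\otimes\Oo\to\Ff$ is an isomorphism away from $E$, and its cokernel is killed by $R\pi_*$. By Orlov's blow-up formula \cite{Orl92}, the kernel of $R\pi_*$ consists of the sums of shifts of the sheaves $\Oo_{E_i}(-1)$. So the cokernel is $\bigoplus_iV_i\otimes\Oo_{E_i}(-1)$ for some vector spaces $V_i$. It follows that $\Ff\subset M\otimes\Oo(E)$. The inclusion of the cokernel in $M\otimes\Oo_E(E)$ is given by injections $m_i:V_i\to M$, and $\Ff$ is the sheaf described in section 2. Since $c_1(\Ff)=kE$, each $V_i$ has dimension $k$.

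The maps of the monad are therefore matrices $\alpha:V^-\to M$ and $\beta:M\to V$ of linear forms on $\Pp^2$, such that $\alpha(p_i)V^-\subset m_i(V_i)\subset\ker\beta(p_i)$. Define $d_i$ by $\alpha(p_i)=m_id_i$.

\medskip\noindent\emph{Step 3: the normal form.}
This step is as in \cite{Don84}. Write $\alpha=\alpha_0-x\alpha_1-y\alpha_2$ and $\beta=\beta_0+y\beta_1-x\beta_2$. The quadratic terms of $\beta\alpha=0$ give $\beta_2\alpha_1=\beta_1\alpha_2=0$ and $\beta_1\alpha_1=\beta_2\alpha_2$. The last map $V^-\to V$ computes $H^*(\Ee|_L(-1))$, so it is invertible exactly when $\Ee|_L$ is trivial. Use it to identify $V^-$ with $V$. Then
\[
M=\alpha_1(V)\oplus\alpha_2(V)\oplus(\ker\beta_1\cap\ker\beta_2).
\]
The third summand is $H^0(\Ee|_L)$, which the framing identifies with $W$. The linear terms of $\beta\alpha=0$ now put $\alpha$ and $\beta$ in the form \eqref{adhm}. So $\Ee$ comes from a non-degenerate configuration.

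Conversely, the cohomology of a non-degenerate configuration is framed by $W$ on $L$. It has $c_1=0$ and $\chi(\Ee(-L))=-k$, hence $c_2=k$.

\medskip\noindent\emph{Step 4: uniqueness.}
For any monad \eqref{monad}, the sequence \eqref{F} gives $R\pi_*\Ff=M\otimes\Oo$. Hence $\Ff(-L)$ and $\Ff(-2L)$ are acyclic, and by Serre duality so is $\Ff^*(E-L)$. The sheaf $\Oo(E-2L)$ is acyclic too. So for two such monads all the $\Ext$ groups from a term of the first to an earlier term of the second vanish. By \cite[Lemma II.4.1.3]{OSS80}, morphisms of the monads correspond bijectively to morphisms of their cohomology bundles.

An isomorphism of monads in normal form which respects the framing is given by an element of $GL(V)$ matching the subspaces $m_i(V_i)$, that is, by an element of $G$. Framed bundles have no automorphisms, because $H^0(\Ee\otimes\Ee^*(-L))=0$. Thus $G$ acts freely on $R^\nd$, and its orbits are the fibres of $R^\nd\to\Mm_k^r$.

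\medskip\noindent\emph{Step 5: families.}
The monads form a holomorphic family over $R^\nd$, so the map to $\Mm_k^r$ is holomorphic. In the other direction, all the cohomology groups in Steps 1--3 have constant dimension. Moreover $m_i(V_i)$ is the kernel of the surjection $M\to H^0(\Ff|_{E_i})$. So these steps apply to the universal bundle, locally on $\Mm_k^r$, and by Step 4 the results glue. We obtain vector bundles $V,V_1,\dots,V_q$ on $\Mm_k^r$ and a holomorphic map from the product of their frame bundles to $R^\nd$. Its inverse sends a configuration to its cohomology bundle with the tautological frames, and is holomorphic as well. Hence $R^\nd$ is this principal $G$-bundle. The statement about trivial summands is immediate from \eqref{adhm}. \qed

\end{document}
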